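\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large Twisted modules and the algebras $A_{g,n}(V)$: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dong, Li and Mason
relating the admissible $g$-twisted modules of a vertex operator algebra $V$
to the modules of the algebras $A_{g,n}(V)$. Re-expanding the transposed
vertex operators of $V$ at $z=-1$ gives a twisted module whose zero modes
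realize every $A_{g,n}(V)$ faithfully. Associativity, the induction functors
and the bijection between simple modules then follow formally. We also prove
the accompanying criterion for $g$-rationality when $V$ is simple, and show
that it can fail otherwise.
\end{abstract}

\section{Introduction}

In this paper we reprove the main theorem of [DLM3], which describes the
twisted representations of a vertex operator algebra by means of associative
algebras.

Let $V$ be a vertex operator algebra with an automorphism $g$ of finite order
$T$. Extending [Z], [DLM1] and [DLM2], Dong, Li and Mason defined a quotient
$A_{g,n}(V)=V/O_{g,n}(V)$ for each $n\ge0$ in $\frac1T\Z$. Their theorem says
that these quotients form a tower of associative algebras, that an
$A_{g,n}(V)$-module $U$ is the degree $n$ piece of a universal admissible
$g$-twisted module $\bar M_n(U)$, and that a quotient $L_n(U)$ of
$\bar M_n(U)$ sets up a bijection between simple modules. These are Theorems
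\ref{algebra}, \ref{verma}, \ref{inverse} and \ref{bijection} below.

The difficulty is to show that the Jacobi identity imposes no relations on
zero modes beyond $O_{g,n}(V)$. The proof in [DLM3] follows [DLM2]. There
associativity is checked by residue calculations, and a pairing on an induced
Lie algebra module is shown to annihilate the associativity relations; both
steps need special binomial identities. Another method, used in [Z] and
recently in [Hu], constructs rational functions in arbitrarily many
variables. See also [E] for a more general setting, and [He], [HXX] for the
relation with enveloping algebras.

Closest to our proof is the theory of regular representations of Li [L2],
[L3], [L4], extended to the twisted case by Li and Sun [LS]. Yiyi Zhu [Zy] and
Xu and Han [XH] applied it to the bimodules of Dong and Jiang [DJ]. We take
three ideas from this work. The idea of building a module inside $V^*$ whose
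lowest pieces contain the dual of Zhu's algebra is Li's. That one of his two
actions suffices to detect relations, by evaluation at the vacuum, is the idea
of [XH]; the statement of Theorem \ref{kernel} is in substance known from
[HXX], [XH] and [Zy]. The description of $\bar M_n(U)$ as a tensor product is
from [DJ]. However, [L4] and [XH] start from the algebras and their action on
modules, and quote the existence of the regular representation. They also work
with contragredient vertex operators, which brings in a deformation by $L(1)$
and the anti-involution $e^{L(1)}(-1)^{L(0)}$.

We make two simplifications. First, we transpose $Y(a,z)$ itself and re-expand
it in $x=1+z$. The twisted Jacobi identity then comes from a single Laurent
polynomial in two variables, and evaluation at the vacuum is the binomial
theorem. Second, we construct this module before proving anything about the
product of $A_{g,n}(V)$. The product becomes composition of operators, so the
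ideal property, associativity and the module axioms for $\bar M_n(U)$ need no
calculation. The proof uses no Lie algebra $V[g]$, PBW theorem, skew symmetry
or contragredient module. It assumes only the axioms and their first
consequences (locality, the $L(-1)$-derivative property and the Virasoro
relations), for which see [FHL] and [DLM1].

Some statements of [DLM3], which we quote in its arXiv version, need
correction. One exponent is misprinted (Remark \ref{misprint}). Two
hypotheses found by Barron, Vander Werf and Yang [BVY] for $g=1$ must be added
(Remark \ref{hypotheses}). Finally, semisimplicity of all $A_{g,n}(V)$ implies
$g$-rationality for simple $V$ (Theorem \ref{rational}), but not for all $V$
(Remark \ref{counter}). In each case we give a counterexample to the
uncorrected statement.

Section 2 contains the definitions and the construction of the module $D$. In
Section 3 we realize $A_{g,n}(V)$ as an algebra of operators on $\Omega_n(D)$.
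Section 4 deduces the results on induced modules and on rationality.

\section{The space $A_{g,n}(V)$ and the module $D$}

Put $V^r=\{v\in V\mid gv=e^{-2\pi ir/T}v\}$ for $r\in\Z$. A vector is called
homogeneous if it lies in some $V^r$ and has a weight. Binomials are expanded
in nonnegative powers of the second summand, and $E((x,y))$ means
$E[[x,y]][x^{-1},y^{-1}]$.

All $V$-modules are $g$-twisted unless we say otherwise. Thus a weak module is
a space $M$ with operators $Y_M(a,x)=\sum_m a_mx^{-m-1}$, linear in $a$, such
that $Y_M(\vac,x)=1$, $Y_M(a,x)M\subset x^{-r/T}M((x))$ for $a\in V^r$, and
\begin{multline}\label{jacobi}
\Res_x x^\gamma\bigl\{(x-y)^jY_M(a,x)Y_M(b,y)-(-y+x)^jY_M(b,y)Y_M(a,x)\bigr\}\\
=\Res_z z^j(y+z)^\gamma\, Y_M(Y(a,z)b,y)
\end{multline}
for $a\in V^r$, $b\in V$, $\gamma\in\frac rT+\Z$ and $j\in\Z$. These are the
coefficients of the twisted Jacobi identity. We shall compare them with the
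standard formula
\begin{equation}\label{residue}
\Res_x\bigl\{(x-y)^j-(-y+x)^j\bigr\}G(x,y)=\Res_z z^jG(y+z,y),
\end{equation}
valid for $G\in E((x,y))$ and any vector space $E$. (For $G=x^m$ both sides
are $\binom{m}{-j-1}y^{m+j+1}$ if $j<0$, and zero if $j\ge0$.)

Fix $n\in\frac1T\Z$ with $n\ge0$, and let $l$ be its integer part. Let $k_r$
be the least element of $\frac rT+\Z$ that is greater than $n$. For homogeneous
$a\in V^r$, $b\in V$, $j\in\Z$ and $p,q\in\frac1T\Z$ put
\begin{align*}
a[j]b&=\Res_z z^j(1+z)^{\wt a-1+k_r}Y(a,z)b,\\
a*_{q,p}b&=\sum_{m\in\Z,\ 0\le m\le n+p}\binom{-k_r-q}{m}\,a[-k_r-q-m]b,
\end{align*}
with $a*_{q,p}b=0$ if $k_r+q\notin\Z$. Extend $*_{q,p}$ bilinearly. Up to
notation these are the products of [DJ], and $*_{0,0}$ is the product $*_{g,n}$
of [DLM3]. The space $O_{g,n}(V)$ is spanned by the vectors
\[
(L(-1)+L(0))a,\qquad a\circ_{g,n}b=a[-k_r-k_{-r}]b,
\]
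and $A_{g,n}(V)=V/O_{g,n}(V)$. We also let $O^p$ be the span of the vectors
\[
(L(-1)+L(0)-p)a,\qquad a[j]b\quad(j<-n-p-k_r).
\]

\begin{rem}\label{misprint}
Our $a\circ_{g,n}b$ agrees with that of [XH], and for $n=0$ with that of
[DLM1]. In formula (2.2) of [DLM3] the power of $z$ in the denominator is
smaller by one when $a\notin V^0$. This is a misprint. Take the rank one
Heisenberg vertex operator algebra, with generator $h$, $gh=-h$ and $n=0$. The
printed formula would put $\Res_z(1+z)^{1/2}Y(h,z)h=\frac12\vac$ in
$O_{g,0}(V)$, although a twisted Fock module exists.
\end{rem}

The first lemma is proved as in [Z].

\begin{lem}\label{zhu}
$O^0=O_{g,n}(V)$.
\end{lem}

\begin{proof}
For $j\in\Z$, the condition $j<-n-k_r$ is equivalent to $j\le-k_r-k_{-r}$, and
it implies $j\neq0$. Integration by parts gives
\[
(L(-1)a)[j]b=-j\,a[j-1]b-(j+\wt a+k_r)\,a[j]b.
\]
By descending induction, $a[j]b\in O_{g,n}(V)$ for all such $j$ and all
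homogeneous $a\in V^r$.
\end{proof}

Let $V^*$ be the full dual of $V$. Let $\lambda\in V^*$ and $a\in V^r$. We call
$\alpha\in\frac rT+\Z$ an \emph{exponent} of $\lambda$ at $a$ if the series
\[
(1+z)^\alpha\lambda(Y(a,z)v)\qquad(v\in V)
\]
are Laurent polynomials in $z$ whose degrees are bounded above independently
of $v$. If $\alpha$ is an exponent, so is $\alpha+1$. Hence the functionals
having an exponent at every homogeneous $a$ form a subspace $D$ of $V^*$, and
they have one at every element of every $V^r$. The space $D$ does not depend on
$n$.

For $\lambda\in D$ and any $\gamma\in\frac rT+\Z$, the series
$(1+z)^\gamma\lambda(Y(a,z)v)$ lies in the subring
$\C[z^{\pm1},(1+z)^{-1}]$ of $\C((z))$. The substitution $z=-1+x$ is a
homomorphism from this ring to $\C((x))$. Define $Y_D(a,x)\lambda$ by
\begin{equation}\label{action}
x^\gamma\,(Y_D(a,x)\lambda)(v)
=\Bigl[(1+z)^\gamma\lambda(Y(a,z)v)\Bigr]_{z=-1+x}.
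\end{equation}
The definition is independent of $\gamma$ and linear in $a$ and $\lambda$.
Clearly $Y_D(\vac,x)=1$, and
\begin{equation}\label{truncation}
x^\alpha Y_D(a,x)\lambda\in V^*[[x]]\quad
\text{if $\alpha$ is an exponent of $\lambda$ at $a$.}
\end{equation}

\begin{prop}\label{module}
$(D,Y_D)$ is a weak $g$-twisted $V$-module.
\end{prop}

\begin{proof}
Let $\lambda\in D$ have exponents $\alpha$ at $a\in V^r$ and $\beta$ at
$b\in V^s$, with a common degree bound $d$. By locality there is $N\ge0$ such
that for all $v\in V$
\[
G_v:=(z_1-z_2)^NY(a,z_1)Y(b,z_2)v=(z_1-z_2)^NY(b,z_2)Y(a,z_1)v.
\]
Then $G_v\in V((z_1,z_2))$. Put
\[
F_v(z_1,z_2)=(1+z_1)^\alpha(1+z_2)^\beta\lambda(G_v).
\]
The first expression for $G_v$ shows that $F_v$ has degree at most $d+N$ in
$z_1$, and the second shows the same for $z_2$. So $F_v$ is a Laurent
polynomial, and we may form
\[
H(x,y)=F_v(-1+x,-1+y)\in\C[[x,y]].
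\]

Write $x^\alpha Y_D(a,x)\lambda=\sum_{m\ge0}\mu_mx^m$. Applying \eqref{action}
to each coefficient of $z_2$ in $F_v$ gives
\begin{equation}\label{half}
F_v(-1+x,z_2)=\bigl(-(1+z_2)+x\bigr)^N
\sum_{m\ge0}x^m(1+z_2)^\beta\mu_m(Y(b,z_2)v).
\end{equation}
Divide by $(-(1+z_2)+x)^N$ in $\C((z_2))[[x]]$ and take the coefficient of
$x^m$. We find that $(1+z_2)^{\beta+N+m}\mu_m(Y(b,z_2)v)$ is a Laurent
polynomial of degree at most $d+N+m$. Since $b$ and $v$ are arbitrary,
$\mu_m\in D$. Thus $Y_D(a,x)D\subset x^{-r/T}D((x))$.

We can now apply \eqref{action} to each coefficient of $x$ in \eqref{half},
with $z_2=-1+y$. This gives the first of the following equalities, and the
second follows by exchanging the roles of $a$ and $b$:
\begin{align}
H(x,y)&=(x-y)^Nx^\alpha y^\beta\,(Y_D(b,y)Y_D(a,x)\lambda)(v),\label{H1}\\
H(x,y)&=(x-y)^Nx^\alpha y^\beta\,(Y_D(a,x)Y_D(b,y)\lambda)(v).\label{H2}
\end{align}
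They hold in $\C((y))[[x]]$ and in $\C((x))[[y]]$ respectively.

By \eqref{residue}, the Jacobi identity of $V$ says that
$G_v(z_2+z,z_2)=z^NY(Y(a,z)b,z_2)v$. Hence
\[
F_v(z_2+z,z_2)=z^N\bigl((1+z_2)+z\bigr)^\alpha(1+z_2)^\beta
\lambda(Y(Y(a,z)b,z_2)v).
\]
Each coefficient of $z$ on the right is a finite sum of terms
$(1+z_2)^{\alpha+\beta-i}\lambda(Y(c,z_2)v)$ with $i\in\Z$ and $c\in V^{r+s}$.
So \eqref{action} applies once more, and
\begin{equation}\label{H3}
H(y+z,y)=z^N(y+z)^\alpha y^\beta\,(Y_D(Y(a,z)b,y)\lambda)(v).
\end{equation}
Finally take $G=x^{\gamma-\alpha}H$ in \eqref{residue}, with $j-N$ in place of
$j$. By \eqref{H1}--\eqref{H3}, the result is $y^\beta$ times the identity
\eqref{jacobi}, applied to $\lambda$ and evaluated at $v$.
\end{proof}

\section{The functor $\Omega_n$}

Let $M$ be a weak module. For homogeneous $a$ and $p\in\frac1T\Z$ let
$o_p(a)=a_{\wt a-1-p}$, the coefficient of $x^{p-\wt a}$ in $Y_M(a,x)$. Extend
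$o_p$ linearly, write $o=o_0$, and put
\[
\Omega_n(M)=\{w\in M\mid o_p(V)w=0\text{ for all }p<-n\}.
\]
Equivalently, $w\in\Omega_n(M)$ if and only if
$x^{\wt a-1+k_r}Y_M(a,x)w\in M[[x]]$ for all $r$ and all homogeneous
$a\in V^r$. Homomorphisms of weak modules preserve $\Omega_n$. The formulas in
the next lemma go back to [DLM2] and [DJ].

\begin{lem}\label{product}
Let $w\in\Omega_n(M)$, $a,b\in V$ and $p,q\in\frac1T\Z$. Then

{\rm(i)} $o_p(O^p)w=0$;

{\rm(ii)} $o_q(a)o_p(b)w=o_{p+q}(a*_{q,p}b)w$.
\end{lem}

\begin{proof}
Let $a\in V^r$ and $b$ be homogeneous, and put $k=k_r$ and
$\gamma=\wt a-1+k$. The second term of \eqref{jacobi} vanishes on $w$, so
\begin{equation}\label{assoc}
\Res_x x^\gamma(x-y)^jY_M(a,x)Y_M(b,y)w
=\Res_z z^j(y+z)^\gamma Y_M(Y(a,z)b,y)w.
\end{equation}
For $s\in\frac1T\Z$ define $\Lambda_s:\C((x^{-1}))\to M$ by
\[
\Lambda_s\Bigl(\sum_t f_tx^t\Bigr)=\sum_t f_t\,o_{-k-t}(a)\,o_{s+k+t}(b)w.
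\]
The terms with $t<-n-s-k$ vanish, so the sum is finite. The coefficient of
$y^{s+k+j-\wt b}$ in \eqref{assoc} reads
\[
\Lambda_s\bigl((x-1)^j\bigr)=o_s(a[j]b)w.
\]
In particular $o_p(a[j]b)w=0$ for $j<-n-p-k$. The derivative property gives
$o_p(L(-1)a)=(p-\wt a)o_p(a)$, and (i) follows.

In (ii), both sides are zero unless $t=-k-q$ is an integer. In that case apply
$\Lambda_{p+q}$ to $x^t=\sum_{m\ge0}\binom tm(x-1)^{t-m}$. The terms with
$m>n+p$ contribute nothing, and what remains is (ii).
\end{proof}

The module $D$ provides the converse of (i).

\begin{thm}\label{kernel}
A vector $c\in V$ lies in $O^p$ if and only if $o_p(c)\Omega_n(D)=0$.
\end{thm}

\begin{proof}
Let $\lambda\in V^*$ vanish on $O^p$, and let $a\in V^r$ be homogeneous. Since
$\lambda(a[j]v)=0$ for all $v$ and all $j<-n-p-k_r$, the number $\wt a-1+k_r$
is an exponent of $\lambda$ at $a$. So $\lambda\in D$, and
$\lambda\in\Omega_n(D)$ by \eqref{truncation}. Since
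$\lambda(L(-1)v)=(p-\wt v)\lambda(v)$ for homogeneous $v$, we have
\[
\lambda(Y(a,z)\vac)=\lambda(e^{zL(-1)}a)=(1+z)^{p-\wt a}\lambda(a).
\]
As $\lambda\in D$, either $\lambda(a)=0$ or $p+\frac rT\in\Z$. In both cases
\eqref{action} gives $(Y_D(a,x)\lambda)(\vac)=x^{p-\wt a}\lambda(a)$. By
linearity,
\[
(o_p(c)\lambda)(\vac)=\lambda(c)\qquad\text{for all }c\in V.
\]
Thus if $o_p(c)\Omega_n(D)=0$, every functional that vanishes on $O^p$ vanishes
at $c$, and so $c\in O^p$. The other implication is Lemma \ref{product}(i).
\end{proof}

We come to the first part of the main theorem.

\begin{thm}\label{algebra}
{\rm(i)} Under $*_{g,n}$ the space $O_{g,n}(V)$ is a two-sided ideal, and
$A_{g,n}(V)$ is an associative algebra. The class of $\vac$ is its identity
and the class of $\omega$ is central.

{\rm(ii)} For every weak module $M$, the operators $o(a)$ make $\Omega_n(M)$ an
$A_{g,n}(V)$-module.

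{\rm(iii)} For $n>0$, the rule $a+O_{g,n}(V)\mapsto a+O_{g,n-1/T}(V)$ defines a
surjective algebra homomorphism $A_{g,n}(V)\to A_{g,n-1/T}(V)$.
\end{thm}

\begin{proof}
Take $p=0$ in Lemma \ref{product}(ii). For $q<-n$ it shows that $o(b)$ preserves
$\Omega_n(M)$, and for $q=0$ that $o(a)o(b)=o(a*_{g,n}b)$ on this space. So
$o:V\to\End\Omega_n(D)$ takes $*_{g,n}$ to composition. Its kernel is
$O_{g,n}(V)$ by Theorem \ref{kernel} and Lemma \ref{zhu}. Moreover $o(\vac)=1$,
and $o(\omega)=L(0)$ commutes with every $o(a)$. This proves (i), and (ii) now
follows from Lemma \ref{product}(i). The map in (iii) is restriction of
operators from $\Omega_n(D)$ to its subspace $\Omega_{n-1/T}(D)$.
\end{proof}

\section{The functor $L_n$}

An admissible module is a weak module $M=\bigoplus_{m\in\frac1T\Z}M(m)$ with
$M(m)=0$ for $m<0$ and $o_p(V)M(m)\subset M(m+p)$. We allow $M(0)=0$. Each
$\Omega_m(M)$ is a graded subspace containing $M(t)$ for $t\le m$, and $M(m)$ is
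an $A_{g,m}(V)$-module. Modules over algebras are unital. We put
$A_{g,-1/T}(V)=0$ and $\Omega_{-1/T}=0$.

\begin{thm}\label{verma}
For every $A_{g,n}(V)$-module $U$ there is an admissible module $\bar M_n(U)$,
functorial in $U$ and generated by $\bar M_n(U)(n)=U$, with the following
property. If $M$ is a weak module, every $A_{g,n}(V)$-homomorphism
$\varphi:U\to\Omega_n(M)$ extends uniquely to a $V$-homomorphism
$\bar M_n(U)\to M$.
\end{thm}

\begin{proof}
Let $P$ be the direct sum of the spaces $P(n+p)=V/O^p$ for $p\in\frac1T\Z$.
Theorem \ref{kernel} identifies $P(n+p)$ with the space of operators
\[
o_p(c):\Omega_n(D)\to D\qquad(c\in V).
\]
In particular $P(m)=0$ for $m<0$, and $P(n)=A_{g,n}(V)$. By Lemma
\ref{product}(ii), composition on the left with $o_q(a)$ maps $P(m)$ to
$P(m+q)$, and composition on the right with $A_{g,n}(V)$ preserves $P(m)$. The
two actions commute. Applied to an element of $P(m)$, each coefficient of
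\eqref{jacobi} is a relation among finitely many operators of one degree, and
this relation holds because $D$ is a weak module. So $P$ is an admissible
module, and so is
\[
\bar M_n(U)=P\otimes_{A_{g,n}(V)}U.
\]
Its degree $n$ piece is $U$. This piece generates it, since
$(c+O^p)\otimes u=o_p(c)(1\otimes u)$. An extension of $\varphi$ must therefore
be given by
\begin{equation}\label{extension}
(c+O^p)\otimes u\longmapsto o_p(c)\varphi(u).
\end{equation}
By Lemma \ref{product}(i) the right side depends only on the class of $c$. By
Lemma \ref{product}(ii) the rule is balanced over $A_{g,n}(V)$ and commutes with
every $o_q(a)$.
\end{proof}

For an admissible module $M$, let $J_n(M)$ be the sum of all graded submodules
whose degree $n$ piece is zero. A degree-preserving homomorphism $M\to M'$ maps
$J_n(M)$ into $J_n(M')$. Hence
\[
L_n(U)=\bar M_n(U)/J_n(\bar M_n(U))
\]
defines a functor. The module $L_n(U)$ is generated by $L_n(U)(n)=U$, and
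$J_n(L_n(U))=0$.

\begin{lem}\label{generate}
Let $M$ be an admissible module.

{\rm(i)} The submodule generated by a subspace $X\subset M(m)$ is
$\langle X\rangle=\sum_p o_p(V)X$. If $X$ is an $A_{g,m}(V)$-submodule, then
$\langle X\rangle(m)=X$.

{\rm(ii)} If $M(n)$ generates $M$ and $J_n(M)=0$, then there is a natural
degree-preserving isomorphism $L_n(M(n))\cong M$.
\end{lem}

\begin{proof}
Part (i) follows from Lemma \ref{product}(ii), with $m$ in place of $n$. In
(ii), the map $\bar M_n(M(n))\to M$ is onto, preserves degrees and is bijective
in degree $n$. So its kernel lies in $J_n(\bar M_n(M(n)))$. Equality holds
because $J_n(M)=0$.
\end{proof}

\begin{thm}\label{inverse}
Let $U$ be an $A_{g,n}(V)$-module.

{\rm(i)} If $U$ does not factor through $A_{g,n-1/T}(V)$, then $L_n(U)(0)\ne0$,
and hence $\bar M_n(U)(0)\ne0$.

{\rm(ii)} If no nonzero submodule of $U$ factors through $A_{g,n-1/T}(V)$, then
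$\Omega_m(L_n(U))=\bigoplus_{t\le m}L_n(U)(t)$ for all $m\ge0$. In particular
$\Omega_n/\Omega_{n-1/T}(L_n(U))\cong U$, naturally in $U$.
\end{thm}

\begin{proof}
Put $M=L_n(U)$. If $K\subset M$ is a graded submodule with $K(0)=0$, then
$K(n)\subset\Omega_{n-1/T}(M)$, so the submodule $K(n)$ of $U$ factors through
$A_{g,n-1/T}(V)$. Taking $K=M$ proves (i). For (ii), let
$w\in\Omega_m(M)\cap M(t)$ with $t>m$, and let $K=\langle\C w\rangle$. Then
$K(0)=o_{-t}(V)w=0$. The hypothesis gives $K(n)=0$, so $K\subset J_n(M)=0$.
\end{proof}

A nonzero admissible module $M$ is simple if it has no graded submodules other
than $0$ and $M$. By Lemma \ref{generate}(i), each nonzero $M(m)$ is then a
simple $A_{g,m}(V)$-module. Call $M$ normalized if $M(0)\ne0$; a shift of the
grading always achieves this. Since $V$ has countable dimension, Schur's lemma
shows that $L(0)$ is then a scalar $h$ on $M(0)$, and hence is $h+m$ on $M(m)$.
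So all submodules of $M$ are graded, and homomorphisms between normalized simple
modules preserve degrees.

\begin{thm}\label{bijection}
The functors $L_n$ and $\Omega_n/\Omega_{n-1/T}$ give mutually inverse
bijections between the isomorphism classes of

{\rm(a)} simple $A_{g,n}(V)$-modules that do not factor through
$A_{g,n-1/T}(V)$;

{\rm(b)} normalized simple admissible modules $M$ with $M(n)\ne0$.

\noindent
They are mutually inverse equivalences between the categories of direct sums of
such modules.
\end{thm}

\begin{proof}
Let $U$ be any simple $A_{g,n}(V)$-module. A nonzero graded submodule of
$L_n(U)$ has a nonzero degree $n$ piece, so it contains $U$. Hence $L_n(U)$ is
simple. If $U$ is of type (a), then by Theorem \ref{inverse} the module $L_n(U)$
is of type (b) and $\Omega_n/\Omega_{n-1/T}$ recovers $U$.

Conversely let $M$ be of type (b). Then $U=M(n)$ is simple, and $M\cong L_n(U)$
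by Lemma \ref{generate}(ii). Suppose that $U$ factors through $A_{g,n-1/T}(V)$,
so that $n>0$. Raise all degrees of $L_{n-1/T}(U)$ by $\frac1T$. The result is a
simple admissible module $M'$ with $M'(n)=U$ and $M'(0)=0$. Lemma
\ref{generate}(ii) gives $M'\cong L_n(U)\cong M$ as graded modules, contrary to
$M(0)\neq0$. So $U$ is of type (a).

Direct sums of modules of type (a) satisfy the hypothesis of Theorem
\ref{inverse}(ii). Direct sums of modules of type (b) satisfy the hypotheses of
Lemma \ref{generate}(ii); in particular
$L_n(\bigoplus U_i)\cong\bigoplus L_n(U_i)$. These two results provide the
required natural isomorphisms.
\end{proof}

This completes the proof of the main theorem. The next two remarks compare it
with the formulation in [DLM3].

\begin{rem}
Our modules are the ones defined in [DLM3]. The universal module there is the
module $Q$ for the Lie algebra of modes $V[g]$ generated by $U$, subject to
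$o(a)u=a\cdot u$, to $o_p(V)u=0$ for $p<-n$, and to \eqref{assoc} for $w\in U$.
These relations hold in $\bar M_n(U)$, which gives a map $Q\to\bar M_n(U)$.
Together with the derivative property, which is built into $V[g]$, they are all
that the proof of Lemma \ref{product} uses. So \eqref{extension} gives a map in
the other direction. Both maps fix the generating space $U$, so they are
mutually inverse. The pairing used in [DLM3] to define $L_n(U)$ reduces a
product of modes to a zero mode by the product formula. It is therefore
evaluation on the degree $n$ component in $Q$, and its radical gives $J_n(Q)$.
\end{rem}

\begin{rem}\label{hypotheses}
The hypothesis on submodules in Theorem \ref{inverse}(ii) and the condition
$M(n)\ne0$ in Theorem \ref{bijection} come from [BVY] and are missing in [DLM3].
Neither can be dropped, even for $g=1$ and $n=1$. Write $V_m$ for the weight $m$
subspace of $V$. For the rank one Heisenberg vertex operator algebra,
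$U=V_1\oplus V_0$ does not factor through $A_{1,0}(V)$. But $L_1(U)$ is the sum
of $V$ and a shifted copy of $V$, so
$\Omega_1/\Omega_0(L_1(U))\cong V_1\oplus V_1\not\cong U$. For the second
condition, a simple $V$ with $V_1=0$ and no negative weights, such as the
moonshine module, is sent to zero by $\Omega_1/\Omega_0$.
\end{rem}

Recall that $V$ is $g$-rational if every admissible module is a direct sum of
simple admissible modules. To recover this property from the algebras, we need
any two nonzero modules to be nonzero in a common degree. The use of $L(-1)$ for
this purpose follows [DLM2].

\begin{lem}\label{support}
Let $V$ be simple with $\omega\neq0$, and let $M\ne0$ be admissible. Then
$M(m)\ne0$ for all sufficiently large $m\in\frac1T\Z$.
\end{lem}

\begin{proof}
Let $0\ne w\in M(t)$. By \eqref{assoc} with $n=t$, the space
$\{b\in V\mid Y_M(b,y)w=0\}$ is stable under all modes of $V$. It does not
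contain $\vac$, so it is zero. The same argument for the untwisted module $V$
shows that the residues $r$ with $V^r\ne0$ form a subgroup of $\Z/T\Z$. This is
the whole group, since $g$ has order $T$. It follows that each coset of $\Z$ in
$\frac1T\Z$ contains the degree of a nonzero vector $w\in M$.

If no $L(-1)^jw$ is zero, we are done with that coset. Otherwise we may assume
$L(-1)w=0$. For any vector $w$ killed by $L(-1)$, the relation
$[L(j),L(-1)]=(j+1)L(j-1)$ shows that $L(j)w=0$ implies $L(j-1)w=0$ when
$j\ne-1$. Descending from large $j$, we see that $L(0)$ vanishes on the kernel of
$L(-1)$. We also see that $w'=L(-2)w\ne0$, since $Y_M(\omega,y)w\neq0$. Now
$L(0)$ acts on $L(-1)^jw'$ by $j+2\ne0$, so by induction no $L(-1)^jw'$ is zero.
\end{proof}

\begin{thm}\label{rational}
If $V$ is $g$-rational, then every $A_{g,n}(V)$ is semisimple and of finite
dimension. The converse holds if $V$ is simple.
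\end{thm}

\begin{proof}
Let $V$ be $g$-rational and let $U$ be an $A_{g,n}(V)$-module. Decomposing
$\bar M_n(U)$ into simple modules and taking degree $n$ pieces shows that $U$ is
semisimple. So $A_{g,n}(V)$ is a finite product of matrix algebras over division
algebras. These division algebras have countable dimension over $\C$, and hence
equal $\C$.

Conversely let $V$ be simple, with every $A_{g,n}(V)$ semisimple. If $\omega=0$
then $V=\C$ and there is nothing to prove. Any admissible module $M$ is the sum
of its submodules $N=\langle U\rangle$, where $n$ varies and $U\subset M(n)$ is a
simple $A_{g,n}(V)$-module. It suffices to show that each $N$ is simple. As
$N(n)=U$, every proper graded submodule of $N$ lies in $K=J_n(N)$. Suppose
$K\ne0$. Lemma \ref{support}, applied to $K$ and $N/K$, gives $m$ with
$0\ne K(m)\ne N(m)$. Write $N(m)=K(m)\oplus X$ as $A_{g,m}(V)$-modules. Then
$\langle X\rangle$ is proper by Lemma \ref{generate}(i), but it does not lie in
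$K$. This is a contradiction.
\end{proof}

In particular a $g$-rational $V$ has finitely many normalized simple admissible
modules, all with finite-dimensional homogeneous pieces. The equivalence of
Theorem \ref{bijection} then matches finite-dimensional $A_{g,n}(V)$-modules with
ordinary $g$-twisted modules.

\begin{rem}\label{counter}
Theorem 4.5 of [DLM3] asserts the converse for every $V$, but it fails in that
generality. Let $W=V_{\Z\beta}$ be the lattice vertex operator algebra with
$(\beta,\beta)=2$, and let $g=e^{\pi i\beta(0)/2}$, which has order $2$. Then
$W^0=V_{2\Z\beta}$ is rational, as is the vertex operator algebra of any positive
definite even lattice [DLM4]. The space $M=V_{\Z\beta+\beta/4}$ is an admissible
$g$-twisted $W$-module, by the construction for inner automorphisms in [L1].
Write $M=M^0\oplus M^1$ according to whether the degree lies in $\Z$ or in
$\frac12+\Z$. Extend scalars to $\C[\epsilon]/(\epsilon^2)$ and put
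\[
V=W^0\oplus\epsilon W^1,\qquad N=M^0\oplus\epsilon M^1.
\]
Then $V$ is a vertex operator algebra on which $g$ acts, and $N$ is an admissible
$g$-twisted $V$-module with submodule $\epsilon M^1$. The only graded complement
is $M^0$. It is not a submodule, since $Y_M(W^1,y)M^0\ne0$ by the proof of Lemma
\ref{support}. So $V$ is not $g$-rational.

On the other hand $o(\epsilon W^1)=0$, so $A_{g,n}(V)$ consists of the zero modes
of $W^0$ on $\Omega_n(D)$. This space lies in $\Omega_l$ of the untwisted
$W^0$-module $D$. By Theorem \ref{algebra}(ii), $A_{g,n}(V)$ is a quotient of
$A_{1,l}(W^0)$. It is therefore semisimple and of finite dimension for every $n$.
\end{rem}

\end{document}
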